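# A Bernstein–von Mises dichotomy for Bayesian selective inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A selective posterior combines a prior with the likelihood conditional on a selection event. We determine when it can give frequentist coverage as the number of selected parameters grows. Consider independent replications of a Gaussian model with a smooth positive selection function $p$. Some prior has asymptotically valid credible intervals for all diffuse contrasts if and only if $e^{|y|^2/2}/p(y)$ is a Laplace transform. Necessity holds over all priors, including improper, hierarchical and dimension-dependent ones, and it also rules out conservative intervals.

The condition fails for every nontrivial convex query with Gaussian randomization, including the randomized Lasso. It holds for every adaptive composition of exponential mechanisms with linear scores. For these queries we construct a selective posterior that is sampled exactly by redrawing each step of the query once. It satisfies a finite-sample Bernstein–von Mises theorem with no dependence on the dimension or on the probability of selection. Finally, we find the sharp dimension threshold for the flat prior when Gaussian randomization is heavy.

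## 1. Introduction

Conditional selective inference (Lee et al., 2016; Fithian, Sun and Taylor, 2014; Tian and Taylor, 2018) gives exact pivots for one linear target at a time. Its Bayesian counterpart (Yekutieli, 2012; Panigrahi, Taylor and Weinstein, 2021) offers a single distribution for all targets at once. Panigrahi and Taylor (2018) made this distribution computable for randomized convex queries by replacing the selection probability with the value of a convex program. They observed near-nominal coverage under a diffuse prior, and asked for a Bernstein–von Mises theorem.

The existing theory concerns fixed dimension. Panigrahi, Taylor and Weinstein (2021) prove posterior consistency. Rasines and Young (2020, 2023a) reduce regular selection models to Gaussian ones and show that the flat prior is miscalibrated under one-sided selection of a scalar. They propose the Jeffreys prior and data-dependent priors as remedies. Woody, Padilla and Scott (2022) instead use a prior to shape frequentist intervals. These results leave open whether some prior makes the selective posterior valid when many parameters are selected. We answer that question here.

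### 1.1. Selective posterior

Let $Y\sim\mathcal N(\theta,I_N)$, and suppose that the observed outcome is selected with probability $p(y)$ when $Y=y$. Write $\varphi(\theta)=\mathbb E\,p(Y)$ for the selection probability. Given selection, $Y$ has density

$$
f_\theta(y)=e^{\theta\cdot y-V(y)-A(\theta)},\qquad V(y)=\tfrac12|y|^2-\log p(y),\tag{1}
$$

where $e^{A(\theta)}=(2\pi)^{N/2}e^{|\theta|^2/2}\varphi(\theta)$. The selective posterior is $\Pi(d\theta\mid y)\propto e^{\theta\cdot y-A(\theta)}\,\Pi(d\theta)$. Its validity turns out to depend on one condition:

$$
e^{V(y)}=\int e^{\theta\cdot y}\,\nu(d\theta)\quad\text{for all }y,\text{ for some positive measure }\nu.\tag{L}
$$

Our contributions are the following.

- **A dichotomy.** In a replicated selection model, (L) gives a prior with the Bernstein–von Mises property. Without (L), every prior undercovers by an amount bounded away from zero (Theorem 1). Nontrivial convex queries with Gaussian randomization never satisfy (L) (Corollary 1).
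- **An exact and calibrated posterior.** Queries built from exponential mechanisms satisfy (L). Their posterior needs neither an approximate normalizer nor a Markov chain, and it obeys a dimension-free Bernstein–von Mises bound (Theorem 2).
- **A threshold for the flat prior.** Let $\rho$ be the ratio of the data variance to the variance of a Gaussian randomization. As $\rho\to0$, the flat prior is valid uniformly over convex queries exactly when $N\rho^3\to0$ (Theorem 3).

### 1.2. A motivating example

Consider a regression in $\mathbb R^{d+1}$ with a treatment $X_0=e_0$ and controls $X_j=e_j+d^{-1/2}e_0$ for $j=1,\dots,d$. The condition number of this design does not depend on $d$. Run the Lasso on $y+\omega$, where $\omega\sim\mathcal N(0,\tau^2I)$, leaving the treatment unpenalized. Condition on selecting all the controls with positive signs. Then

$$
p(y)=\prod_{j=1}^d\Phi\Big(\frac{y_j-\lambda}{\tau}\Big),\qquad \beta_0=\theta_0-d^{-1/2}\sum_{j=1}^d\theta_j .
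$$

Suppose that all controls have coefficient $t$, and use the flat prior or the Jeffreys prior of the selective model. For all $t$ outside a discrete set, the coverage of the credible interval for $\beta_0$ tends to **zero** as $d\to\infty$ (Appendix A.2). Each coordinate contributes a small bias, and these biases accumulate as in the problem of Neyman and Scott (1948).

Now threshold each $y_j$ with logistic noise instead. Then $1/p(y)=\prod_j(1+e^{-\varepsilon(y_j-\lambda)})$, so (L) holds. The posterior of Theorem 2 has a closed form, and its coverage for $\beta_0$ is within $O(d^{-1/2})$ of nominal, uniformly in $\theta$.

Section 2 fixes the framework. Sections 3, 4 and 5 state the three theorems, and Section 6 applies Theorem 2 to common queries. The proofs are in the Appendix.

## 2. A formal background

### 2.1. Randomized queries

In Section 3 we assume that

$$
p\in C^1,\qquad 0<p\le1,\qquad |\nabla\log p(y)|\le C(1+|y|).\tag{R}
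$$

A *Gaussian query* has selection function

$$
p(y)=\mathbb P(By+\omega\in K),\qquad\omega\sim\mathcal N(0,\tau^2I_q),\tag{2}
$$

where $K$ has positive measure. Condition (R) holds for it, since $p(y)\ge ce^{-C|y|^2}$ and $|\mathbb E[\omega\mid By+\omega\in K]|\le\tau\sqrt{2\log(1/p(y))}$.

The randomized Lasso, forward stepwise and thresholding queries of Panigrahi and Taylor (2018) have the form (2) with $K$ a polyhedron. For the Lasso, $B=X^T$. The form persists in a selected linear model: take $Y$ to be the standardized sufficient statistic, absorb the independent Gaussian residual into $\omega$, and whiten.

### 2.2. A Bayesian inferential scheme

A *prior* is any $\sigma$-finite measure whose posterior is proper for every $y$. It may depend on $p$. We write $\theta'$ for a posterior draw and $\mathbb P_\theta$ for probability under (1). The equal-tailed credible interval for a contrast $v\cdot\theta$ is

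$$
C_\alpha(v)=\{\psi:\ \Pi(v\cdot\theta'\le\psi\mid y)\ge\alpha/2,\ \ \Pi(v\cdot\theta'\ge\psi\mid y)\ge\alpha/2\}.
$$

Integration by parts shows that $\hat\theta=\nabla V(Y)$ is unbiased under (1) (Hudson, 1978). By completeness it is the only unbiased function of $Y$.

Under (L), define the *canonical prior* $\Pi_\nu(d\theta)=e^{A(\theta)}\nu(d\theta)$. Its posterior is $e^{\theta\cdot y-V(y)}\nu(d\theta)$, so

$$
\log\mathbb E[e^{a\cdot\theta'}\mid y]=V(y+a)-V(y).\tag{3}
$$

The posterior mean is $\hat\theta$, and the posterior variance of $v\cdot\theta'$ is $\sigma_v^2(y)=v^T\nabla^2V(y)v$.

Priors with an unbiased posterior mean were studied by Hartigan (1965) and Meng and Zaslavsky (2002). The latter authors point out their relevance to aggregates of many parameters. The canonical prior belongs to this class.

## 3. A dichotomy for selective posteriors

Fix a selection function $p$ on $\mathbb R^k$ that satisfies (R), and any closed ball $\Theta\subset\mathbb R^k$ of positive radius. We observe independent blocks $Y_j\sim f_{\theta_j}$, $j=1,\dots,d$. This is the conditional law when many independent studies are run and those with a given outcome are retained. For $k=1$ it covers thresholding and the Lasso with an orthogonal design.

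Now $N=kd$, and $V(y)$ stands for $\sum_jV(y_j)$. Call a unit vector $v=(v_1,\dots,v_d)$ *diffuse* if $\max_j|v_j|\le d^{-1/2}\log d$. The worst undercoverage of a prior $\Pi$ on $\mathbb R^{kd}$ is

$$
\Delta_d(\Pi)=\sup_{0<\alpha<1}\ \sup_{\theta\in\Theta^d}\ \sup_{v\text{ diffuse}}\Big\{1-\alpha-\mathbb P_\theta\big(v\cdot\theta\in C_\alpha(v)\big)\Big\}.
$$

**Theorem 1.**

(a) *Suppose that $p$ satisfies* (L)*, and use the prior $\Pi_\nu^{\otimes d}$. Uniformly over $\theta\in\Theta^d$ and diffuse $v$,*

$$
\sup_x\Big|\Pi\Big(\frac{v\cdot(\theta'-\hat\theta)}{\sigma_v}\le x\ \Big|\ Y\Big)-\Phi(x)\Big|\xrightarrow{\ \mathbb P_\theta\ }0,
\qquad
\frac{v\cdot(\hat\theta-\theta)}{\sigma_v}\Rightarrow\mathcal N(0,1).
$$

*In particular $\Delta_d(\Pi_\nu^{\otimes d})\to0$.*

(b) *Suppose that $p$ does not satisfy* (L)*. Then*

$$
\liminf_{d\to\infty}\ \inf_\Pi\ \Delta_d(\Pi)>0,
$$

*where the infimum runs over all priors on $\mathbb R^{kd}$.*

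Part (b) is the main result. For a product prior one can simply add up coordinatewise biases, as in Section 1.2. A general prior couples the coordinates, and its posterior may be multimodal or much too wide.

The proof therefore uses two families of contrasts. Contrasts that depend on $\theta$ show that a valid posterior has no systematic bias. An integration by parts then shows that its spread cannot exceed the sampling error of $\hat\theta$. Random contrasts show that a posterior this narrow is valid only if it is centered at $\hat\theta$. Since a posterior mean is the gradient of a log-Laplace transform, (L) follows.

**Corollary 1.** *Let $p$ be a nonconstant function of the form* (2)*, where either $K$ is convex or $B$ has full row rank. Then* (L) *fails. Hence no sequence of priors gives asymptotically valid credible intervals for all diffuse contrasts.*

The second case covers an arbitrary deterministic rule applied to $Y+\omega$.

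**Remark 1.** *Approximate normalizers.* Replacing $\varphi(\theta)$ by an approximation $\hat\varphi(\theta)$ amounts to multiplying the prior by $\varphi/\hat\varphi$. Theorem 1(b) therefore applies to the pseudo posterior of Panigrahi and Taylor (2018), and to any other proper posterior obtained by approximating the selection probability.

**Remark 2.** *Where the obstruction lies.* Exact conditional intervals exist for every contrast, whatever $p$ is. The theorem says that without (L), valid intervals cannot all be read from one posterior.

## 4. An exact sampler and a dimension-free bound

We return to general $N$ and drop the product structure. A *sequential query* proceeds in steps. At step $r$, the earlier outcomes determine a finite measure $\mu_r$ on options, each of which carries a score $t\in\mathbb R^N$. An option is drawn from

$$
\mu_{r,y}(dt)=e^{t\cdot y-\Lambda_r(y)}\mu_r(dt),\qquad\Lambda_r(y)=\log\int e^{t\cdot y}\mu_r(dt)<\infty.
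$$

The earlier outcomes also determine when the query stops.

Each step is an exponential mechanism (McSherry and Talwar, 2007). Bakshi and Panigrahi (2025) and Bakshi et al. (2026) use such mechanisms to construct frequentist pivots.

We condition on the transcript, whose scores are $t_1,\dots,t_m$. The contrast $v$ may depend on the transcript. Its likelihood is $p(y)\propto\exp\sum_r\{t_r\cdot y-\Lambda_r(y)\}$.

Fix a unit vector $v$. Assume that at each step, either $\mu_r$ is a Gaussian measure on scores, or $v\cdot t$ lies in an interval of length $\delta$ for $\mu_r$-almost every $t$. Put

$$
\eta=\delta\,\sup_y\big(1-\sigma_v^{-2}(y)\big)\le\delta .
$$

Let $y_\perp$ be the projection of $y$ orthogonal to $v$. The exact conditional pivot of Fithian, Sun and Taylor (2014) is

$$
\operatorname{Piv}(\psi;y)=\mathbb P_{v\cdot\theta=\psi}\big(v\cdot Y\ge v\cdot y\mid Y_\perp=y_\perp\big).
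$$

**Theorem 2.** *Every sequential query satisfies* (L)*. An exact draw from its canonical posterior is*

$$
\theta'=y+Z+\sum_{r=1}^m(T_r-t_r),\tag{4}
$$

*where $Z\sim\mathcal N(0,I_N)$ and $T_r\sim\mu_{r,y}$ are independent, and each $\mu_r$ is held at its observed value. Under the assumption above, the following hold for all $y$, $\theta$ and $\psi$.*

(a) *The posterior law of $v\cdot\theta'$ is within $3\eta$ of $\mathcal N(v\cdot\hat\theta,\sigma_v^2)$ in total variation.*

(b) *Under $\mathbb P_\theta$, the law of $v\cdot(\hat\theta-\theta)/\sigma_v(Y)$ is within $2\eta$ of $\mathcal N(0,1)$ in total variation.*

(c) $|\Pi(v\cdot\theta'\le\psi\mid y)-\operatorname{Piv}(\psi;y)|\le6\eta$.

*In particular, $C_\alpha(v)$ has conditional coverage within $12\eta$ of $1-\alpha$.*

The bound $\eta\le\delta$ is free of the dimension, the number of steps, the parameter and the probability of the transcript. If no step is Gaussian, then also $\eta\le m\delta^3/4$.

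The reason is visible in (3). The marginal posterior of $v\cdot\theta$ depends on $V$ only along the line $y+\mathbb Rv$, and so does the pivot. Integrating out the nuisance parameters therefore costs nothing, however many there are.

**Remark 3.** *Cost of sampling.* One independent draw costs one redraw of each step and one Gaussian vector. The canonical prior contains the intractable factor $\varphi$, but that factor cancels. To add prior information $\pi_0$, use the prior $\pi_0\Pi_\nu$ and weight the draws by $\pi_0(\theta')$. The bounds above concern $\pi_0\equiv1$.

Cancelling a normalizer with an auxiliary draw recalls the exchange algorithm of Murray, Ghahramani and MacKay (2006). He and Liu (2026) rerun a selection rule inside a Markov chain. No chain is needed in (4).

## 5. The flat prior under heavy randomization

Corollary 1 keeps the noise level fixed. Validity can be recovered if the noise grows with the dimension.

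**Theorem 3.** *Let $p$ have the form* (2) *with $K$ convex and $\rho=\|B\|^2/\tau^2\le1/2$. Let $\bar\theta(y)$ be the posterior mean under the flat prior, and put $b(\theta)=\mathbb E_\theta\bar\theta(Y)-\theta$. The following hold with a universal constant $C$, for all $y$, $\theta$ and unit $v$.*

(a) *In total variation, the posterior law of $v\cdot\theta'$ is within $C\rho$ of $\mathcal N(v\cdot\bar\theta(y),1)$. The sampling law of $v\cdot(\bar\theta(Y)-\theta)$ is within $C\rho$ of $\mathcal N(v\cdot b(\theta),1)$.*

(b) $|b(\theta)|\le C\sqrt{N\rho^3}$.

(c) *Take $B=I$, $K=[0,\infty)^N$ and $v=N^{-1/2}(1,\dots,1)$. As $\rho\to0$, uniformly in $N$,*

$$
v\cdot b(0)=-(c_0+o(1))\sqrt{N\rho^3},\qquad c_0=\sqrt{2/\pi}\,(4/\pi-1).
$$

Thus, as $\rho\to0$, flat-prior intervals have asymptotically nominal coverage uniformly over convex queries, parameters and contrasts if and only if $N\rho^3\to0$. If $N\rho^3\to\infty$, the coverage in (c) tends to zero.

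## 6. Illustrations

### 6.1. Thresholding and forward stepwise

Suppose that predictor $j$ is kept when $X_j^Ty$, plus logistic noise of scale $1/\varepsilon$, exceeds $\lambda$. This is a step with scores $0$ and $\varepsilon X_j$. Let $I_j$ be the observed selection indicators and $I_j'$ a fresh copy given $y$. Then

$$
\theta'=y+Z+\varepsilon\sum_j(I_j'-I_j)X_j,\qquad\delta=\varepsilon\max_j|v\cdot X_j|.
$$

Forward stepwise with Gumbel noise on the signed correlations is also a sequential query. Its scores are $\pm\varepsilon\tilde X_j$, where $\tilde X_j$ is predictor $j$ adjusted for those already chosen. In both cases $(X_E^TX_E)^{-1}X_E^T\theta'$ is a posterior draw of the selected coefficients.

### 6.2. A two-stage query

Observing $By+\omega$ with Gaussian $\omega$ is a Gaussian step, with score $B^T(By+\omega)/\tau^2$. So logistic screening followed by a Gaussian-randomized Lasso is covered, provided the transcript includes the noisy statistic given to the Lasso.

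If all steps are Gaussian, we may take $\delta=0$ and the posterior is exactly calibrated. A single such step gives data fission (Rasines and Young, 2023b; Leiner et al., 2025).

### 6.3. Queries built from linear comparisons

The step size $\delta$ can be reduced without changing the selection rule.

**Proposition 1.** *Let $x=a\cdot y-c$ with $|a|=1$, and consider a comparison that answers yes with probability $(1+e^{-\varepsilon x})^{-1}$. Replace it by independent comparisons of slope $\varepsilon/J$, stop when the yes and no counts differ by $J$, and return the majority answer. The answer has the same law as before. Given $y$, the expected contribution of these steps to the posterior covariance is at most*

$$
\min\Big\{\frac{\varepsilon^2}4,\ \frac{\varepsilon}{2|x|}\Big\}\,aa^T .
$$

Consequently, take any algorithm that reads $y$ through finitely many such noisy comparisons. It can be run, with the same output law, so that every contrast has coverage error at most $12\varepsilon/J$. Every polyhedral rule with finitely many outcomes, including the Lasso, can be computed by linear comparisons and so has a randomized version of this kind.

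The variance cost of a comparison does not grow with $J$, and it vanishes as the margin $|x|$ grows. The construction is a discrete relative of the Pólya–Gamma representation of the logistic function (Polson, Scott and Windle, 2013).

## 7. Concluding remarks

In high dimension, the randomization decides whether a selective posterior can be valid. Averaging over Gaussian noise in a convex query leaves a defect that no prior removes. Exponential mechanisms give a posterior that is explicit and, for small steps or diffuse contrasts, calibrated.

The results have limits. We assume Gaussian data with known variance, and (R) excludes nonrandomized selection. The lower bound in Theorem 1(b) comes from a compactness argument and is not explicit. It does not exclude priors tailored to one contrast, or priors that depend on the data. Theorem 2 conditions on the whole transcript, and we have not determined which implementation of a given rule spends the least information.

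## Appendix A. Proofs of Theorems

Let $\gamma$ denote standard Gaussian measure. We use four standard results.

- **Stein's equation** (Chen, Goldstein and Shao, 2011, Lemma 2.4). For a Borel set $D\subset\mathbb R$, the equation $f'(w)-wf(w)=1_D(w)-\gamma(D)$ has a solution with $|f|\le\sqrt{\pi/2}$ and $|f'|\le2$.
- **Poincaré inequality** (Brascamp and Lieb, 1976). If $\nabla^2U\succeq cI$, a density proportional to $e^{-U}$ on a convex set satisfies $\operatorname{Var}h\le c^{-1}\mathbb E|\nabla h|^2$.
- **Transport inequality** (Gross, 1975; Talagrand, 1996). $W_2^2(\mu,\gamma)\le\int|\nabla\log(d\mu/d\gamma)|^2\,d\mu$.
- **Ehrhard's inequality** (Ehrhard, 1983). For convex $K$, the map $x\mapsto\Phi^{-1}(\gamma(K-x))$ is concave.

### A.1. Proof of Theorem 1

**Part (a).** By (3) and (R), applied with $|a|=(1+|y_j|)^{-1}$, each posterior moment of block $j$ is bounded by a polynomial in $|y_j|$. The $Y_j$ have Gaussian tails uniformly over $\Theta$. Integration by parts gives

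$$
\mathbb E_{\theta_j}\nabla V(Y_j)=\theta_j,\qquad \operatorname{Cov}_{\theta_j}\nabla V(Y_j)=\mathbb E_{\theta_j}\nabla^2V(Y_j).
$$

This covariance is continuous in $\theta_j$. It is positive definite, since otherwise the density would be constant in some direction.

Thus $\sigma_v^2(Y)$ has mean $\operatorname{Var}_\theta(v\cdot\hat\theta)\ge c>0$ and variance $O(\max_j|v_j|^2)$. Given $Y$, the variable $v\cdot(\theta'-\hat\theta)$ is a sum of independent centered terms. Under $\mathbb P_\theta$, so is $v\cdot(\hat\theta-\theta)$. In both cases the third absolute moments have a sum with expectation $O(\max_j|v_j|)$. The Berry–Esseen theorem gives both limits. Together they give convergence of the coverage, uniformly in $\alpha$. $\square$

For part (b), let $\theta',\theta''$ be independent posterior draws given $Y$, and write

$$
\xi=\nabla V(Y)-\theta,\qquad u'=\theta'-\theta,\qquad w'=\theta'-\nabla V(Y)=u'-\xi .
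$$

Define $u''$ and $w''$ in the same way. Integration by parts with two independent draws is a standard device for spin glasses (Panchenko, 2013). Our use of random directions follows the idea of Diaconis and Freedman (1984).

**Lemma 1.** *Let $\Psi:\mathbb R^N\to\mathbb R^N$ be bounded and measurable, with $(\Psi(x)-\Psi(x'))\cdot(x-x')\ge0$ for all $x,x'$. For every prior and every $\theta$,*

$$
\tfrac12\,\mathbb E_\theta\big[(\Psi(u')-\Psi(u''))\cdot(u'-u'')\big]=\mathbb E_\theta[\xi\cdot\Psi(u')].
$$

*Proof.* The posterior is an exponential family with natural parameter $y$. Hence $M(y)=\mathbb E[\Psi(u')\mid Y=y]$ is smooth and bounded, and

$$
\operatorname{div}M(y)=\tfrac12\,\mathbb E\big[(\Psi(u')-\Psi(u''))\cdot(u'-u'')\mid Y=y\big]\ge0.
$$

Let $\chi_R(y)=\chi(y/R)$, where $0\le\chi\le1$ is smooth, compactly supported and equal to one near the origin. Since $\nabla\log f_\theta=-\xi$,

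$$
\mathbb E_\theta[\chi_R\operatorname{div}M]=\mathbb E_\theta[\chi_R\,\xi\cdot M]-\mathbb E_\theta[\nabla\chi_R\cdot M].
$$

The right side tends to $\mathbb E_\theta[\xi\cdot M]$ as $R\to\infty$. By Fatou's lemma $\operatorname{div}M$ is integrable, and dominated convergence gives the claim. $\square$

**Part (b).** Suppose that $\Delta_d(\Pi_d)\to0$ along a subsequence. We deduce (L). All limits are taken along this subsequence.

Draw $\theta_1,\dots,\theta_d$ independently and uniformly from $\Theta$. Then draw $Y$, and draw $\theta',\theta''$ from $\Pi_d(\cdot\mid Y)$. Let $g\sim\mathcal N(0,I_N)$ be independent of all these. The pairs $(\theta_j,Y_j)$ are i.i.d., and $Y_j$ has a continuous positive density $\bar f$. By the law of large numbers,

$$
|\xi|^2/d\to\kappa:=\mathbb E|\xi_1|^2\in(0,\infty).
$$

Call $a=a(\theta,g)$ *admissible* if $a/|a|$ is diffuse with probability tending to one. Both $g$ and $(h(\theta_j))_{j\le d}$ are admissible, for any bounded measurable $h:\Theta\to\mathbb R^k$ that is not almost everywhere zero.

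Let $Q(a)$ be the smaller of the posterior probabilities of $\{a\cdot u'\le0\}$ and $\{a\cdot u'\ge0\}$. The credible interval covers exactly when $Q(a)\ge\alpha/2$. So for admissible $a$,

$$
\limsup\,\mathbb P(Q(a)<\alpha/2)\le\alpha .\tag{5}
$$

Given $(\theta,Y,g,\theta')$, the event $\{(a\cdot u')(a\cdot u'')\le0\}$ has probability at least $Q(a)$. Therefore any event $\mathcal E$ determined by these variables satisfies

$$
\mathbb P(\mathcal E)\le\alpha+o(1)+\frac2\alpha\,\mathbb P\big(\mathcal E,\ (a\cdot u')(a\cdot u'')\le0\big).\tag{6}
$$

*Step 1: $|u'|/\sqrt d$ is tight.* Given $Y$, the vector $\theta$ has a density and is independent of $\theta'$. So $u'\ne0$ almost surely. Let $\zeta$ be the angle between $u'$ and $u''$. Lemma 1 with $\Psi(x)=x/|x|$ and $\Psi(0)=0$ gives

$$
\mathbb E[|u'|(1-\cos\zeta)]\le\mathbb E|\xi|\le\sqrt{\kappa d}.
$$

Given $u'$ and $u''$, the probability that $(g\cdot u')(g\cdot u'')\le0$ is $\zeta/\pi\le\sqrt{(1-\cos\zeta)/2}$. Apply (6) with $a=g$, and then Cauchy–Schwarz:

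$$
\limsup\,\mathbb P(|u'|>R\sqrt d)\le\alpha+\frac2\alpha\Big(\frac{\sqrt\kappa}{2R}\Big)^{1/2}.
$$

Let $R\to\infty$ and then $\alpha\to0$. It follows that $|w'|/\sqrt d$ is also tight.

*Step 2: for every bounded measurable $h$,*

$$
\frac1d\sum_jh(\theta_j)\cdot w_j'\to0\quad\text{in probability.}\tag{7}
$$

We may assume that $h$ is not almost everywhere zero. Put $a=(h(\theta_j))_j$, $S'=a\cdot u'/d$ and $S''=a\cdot u''/d$. Let $c(s)=\max(-1,\min(1,s))$. Apply Lemma 1, conditionally on $\theta$, to $\Psi(x)=a\,c(a\cdot x/d)$:

$$
\frac d2\,\mathbb E[(c(S')-c(S''))(S'-S'')]\le\mathbb E|a\cdot\xi|=O(\sqrt d).
$$

The last bound holds because, given $\theta$, the $\xi_j$ are independent and centered with bounded variances.

For $0<\epsilon<1$, the integrand on the left is at least $\epsilon^2$ on the event $\{|S'|>\epsilon,\ S'S''\le0\}$. This event therefore has vanishing probability, and (6) gives $S'\to0$. Since $a\cdot\xi/d\to0$, we obtain (7).

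*Step 3: $\xi\cdot w'/d\to0$ in probability.* Let $\bar h(y)=\mathbb E[h(\theta_1)\mid Y_1=y]$. Given $(Y,\theta')$, the $\theta_j$ are independent. The sum $\sum_j(h(\theta_j)-\bar h(Y_j))\cdot w_j'$ has conditional mean zero and conditional variance $O(|w'|^2)$. By Step 1 and (7),

$$
\frac1d\sum_j\bar h(Y_j)\cdot w_j'\to0.\tag{8}
$$

The functions $\bar h$ are dense in $L^2(\bar f;\mathbb R^k)$. Indeed, a function orthogonal to all of them has mean zero under $f_\theta$ for almost every $\theta\in\Theta$, so it vanishes by completeness.

By Cauchy–Schwarz, the law of large numbers and Step 1, (8) extends to every function in $L^2(\bar f;\mathbb R^k)$, and in particular to $\nabla V$. Subtracting (7) with $h(\theta_j)=\theta_j$ proves the claim. Hence

$$
\xi\cdot u'/d\to\kappa\quad\text{in probability.}\tag{9}
$$

*Step 4: an upper bound on the posterior spread.* Let $\Psi$ be the projection onto the centered ball of radius $R\sqrt d$. Then $\xi\cdot\Psi(u')/d$ is at most the positive part of $\xi\cdot u'/d$. Its absolute value is at most $R|\xi|/\sqrt d$, which is bounded in $L^2$. By (9) and Lemma 1, for every $R$,

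$$
\limsup\ \frac1{2d}\,\mathbb E\big[|u'-u''|^2\,;\ |u'|,|u''|\le R\sqrt d\big]\le\kappa.\tag{10}
$$

*Step 5: the posterior is centered at $\nabla V(Y)$.* Write $g=Z\,\xi/|\xi|+g_\perp$ with $g_\perp\perp\xi$, choosing any fixed direction if $\xi=0$. Then $Z\sim\mathcal N(0,1)$ is independent of $(\theta,Y,\theta',\theta'',g_\perp)$. Put $X'=g_\perp\cdot w'/\sqrt{\kappa d}$, and define $X''$ likewise. By (9),

$$
g\cdot u'/\sqrt{\kappa d}=Z+X'+o_P(1).
$$

Let $F_d$ be the conditional law of $X'$ given $(\theta,Y,g_\perp)$. These random measures are tight by Step 1, and they are independent of $Z$. Pass to a subsequence along which $(F_d,Z)\Rightarrow(F,Z)$.

The posterior law of $g\cdot u'/\sqrt{\kappa d}$ then converges in distribution to $F$ shifted by $Z$. By independence, $-Z$ is almost surely not an atom of $F$. Identifying $F$ with its distribution function, we get $Q(g)\Rightarrow\min\{F(-Z),1-F(-Z)\}$.

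Define the two quantiles

$$
l_\alpha=\inf\{x:F((-\infty,x])\ge\alpha/2\},\qquad r_\alpha=\sup\{x:F([x,\infty))\ge\alpha/2\},
$$

and put $\ell_\alpha=(r_\alpha-l_\alpha)/2$. By (5) and the portmanteau theorem, $\mathbb P(l_\alpha\le-Z\le r_\alpha)\ge1-\alpha$. Therefore

$$
1-\alpha\le\mathbb E[\Phi(r_\alpha)-\Phi(l_\alpha)]\le\mathbb E[2\Phi(\ell_\alpha)-1]\le2\Phi\big((\mathbb E\ell_\alpha^2)^{1/2}\big)-1.\tag{11}
$$

The second inequality holds because a centered interval has the largest Gaussian measure for its length. The third is Jensen's inequality for the strictly concave function $s\mapsto\Phi(\sqrt s)$. So $\mathbb E\ell_\alpha^2\ge z_\alpha^2$, where $z_\alpha=\Phi^{-1}(1-\alpha/2)$.

We next bound the variance of $F$. Given $(\theta,Y,\theta',\theta'')$, the variable $X'-X''$ has second moment at most $|u'-u''|^2/(\kappa d)$. By (10) and Step 1,

$$
\limsup\,\mathbb E\min\{(X'-X'')^2/2,\ T\}\le1\quad\text{for every }T.
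$$

The pair $(X',X'')$ converges in law to two conditionally independent draws from $F$. Hence $\mathbb E\operatorname{Var}(F)\le1$.

If $\alpha$ is uniform on $(0,1)$, a fair choice between $l_\alpha$ and $r_\alpha$ has law $F$. This gives $\operatorname{Var}(F)\ge\int_0^1\ell_\alpha^2\,d\alpha$. Altogether,

$$
1\ge\mathbb E\operatorname{Var}(F)\ge\int_0^1\mathbb E\ell_\alpha^2\,d\alpha\ge\int_0^1z_\alpha^2\,d\alpha=1.
$$

Thus equality holds throughout (11) for almost every $\alpha$. This forces $r_\alpha=-l_\alpha=z_\alpha$ almost surely, so $F=\mathcal N(0,1)$ almost surely. In particular $(X',X'')\Rightarrow\mathcal N(0,I_2)$.

Given $(\theta,Y,\theta',\theta'')$, the pair $(X',X'')$ is centered Gaussian. By Step 3, its covariance differs by $o_P(1)$ from the Gram matrix of $(w',w'')/\sqrt{\kappa d}$. Any weak limit $\Gamma$ of that matrix therefore satisfies $\mathbb Ee^{-s\,x^T\Gamma x}=e^{-s|x|^2}$ for all $s\ge0$ and $x\in\mathbb R^2$. So $\Gamma=I_2$ almost surely, and

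$$
|w'|^2/d\to\kappa,\qquad w'\cdot w''/d\to0\qquad\text{in probability.}\tag{12}
$$

*Step 6: reduction to one block.* By (12), there is a fixed $R$ such that $\Pi_d(|\theta'|\le R\sqrt d\mid Y)\to1$ in probability. Restrict the prior to this ball, and let $\tilde\theta(Y)$ be the new posterior mean.

Then (12) still holds. Moreover $|w'\cdot w''|/d\le(R+|\nabla V(Y)|/\sqrt d)^2$, which is uniformly integrable. Hence

$$
\frac1d\,\mathbb E|\tilde\theta(Y)-\nabla V(Y)|^2=\frac1d\,\mathbb E[w'\cdot w'']\to0.
$$

The $Y_j$ are i.i.d. with density $\bar f$. For each $d$ we can therefore choose a block $j$ and values $y_{-j}$ of the other blocks such that

$$
\int|\tilde\theta_j(y,y_{-j})-\nabla V(y)|^2\,\bar f(y)\,dy\to0.
$$

As a function of $y\in\mathbb R^k$, we have $\tilde\theta_j(y,y_{-j})=\nabla\log L_d(y)$. Here $L_d$ is the normalizing constant of the posterior, which is the Laplace transform of a positive measure on $\mathbb R^k$.

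By the Poincaré inequality on balls, $\log L_d-c_d\to V$ in $L^2_{\rm loc}$ for suitable constants $c_d$. The functions $\log L_d$ are convex, so the convergence is locally uniform. By the continuity theorem for moment generating functions, $e^V$ is a Laplace transform. This is (L). $\square$

### A.2. Corollary 1 and the motivating example

**Proof of Corollary 1.** The function (2) extends to an entire function on $\mathbb C^k$, with $|p(z)|\le\exp(|B\operatorname{Im}z|^2/2\tau^2)$.

Under (L), $e^V$ also extends to an entire function, and its product with $p(z)$ is $e^{z\cdot z/2}$. So $p$ has no complex zeros. The entire function $\log p$ has real part at most $C|z|^2$. By the Borel–Carathéodory inequality, it is a polynomial of degree at most two.

Suppose first that $B$ has full row rank. Then the Laplace transform of $1_K\cdot\mathcal N(0,\tau^2I)$ is the exponential of a quadratic. This measure is therefore proportional to a Gaussian, which is nondegenerate because it has a density. Hence $K$ has full measure and $p$ is constant, a contradiction.

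Suppose next that $K$ is convex. Since $p$ is bounded and nonconstant, along some line with a suitable affine parameter it equals $ce^{-s^2/2}$. Ehrhard's inequality shows that

$$
h(s)=\Phi^{-1}(ce^{-s^2/2})+s
$$

is concave. The estimate $-\log\Phi(-x)=x^2/2+\log x+O(1)$ gives $h(s)\to0$ as $s\to\infty$. A concave function with a finite limit at $+\infty$ is nondecreasing, so $h\le0$. Thus $ce^{-s^2/2}\le\Phi(-s)$, which is false for large $s$. $\square$

**The example of Section 1.2.** The unpenalized coefficient absorbs coordinate $0$, so the Lasso soft-thresholds each $y_j+\omega_j$. This gives the stated $p$. Both posteriors factorize in the coordinates $\theta_j$, and $\theta_0'\sim\mathcal N(y_0,1)$.

For $j\ge1$ we have $A''\in[\tau^2/(1+\tau^2),1]$. So the flat-prior posterior variance is bounded uniformly in $y_j$. The Jeffreys density $\sqrt{A''}$ is bounded away from zero and infinity, so the same holds for that prior. In either case the posterior mean $\bar\theta(y_j)$ is Lipschitz, since its derivative is the posterior variance.

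The bias $b(t)=\mathbb E_t\bar\theta(Y_j)-t$ is real analytic. If it vanished identically, completeness would give $\bar\theta=V'$. As $\bar\theta$ is the logarithmic derivative of a Laplace transform, (L) would follow, contradicting Corollary 1. Hence $b(t)\ne0$ outside a discrete set.

The posterior of $\beta_0$ has bounded variance, and its mean is $\beta_0-\sqrt d\,b(t)+O_P(1)$. The coverage therefore tends to zero. $\square$

### A.3. Results in Sections 4 and 6

**Proof of Theorem 2.** Up to a constant,

$$
V(y)=\tfrac12|y|^2+\sum_r\{\Lambda_r(y)-t_r\cdot y\}.
$$

So (L) holds with $\nu$ the convolution of $\gamma$ and the measures $\mu_r$ shifted by $-t_r$. The vector (4) has cumulant generating function $V(y+a)-V(y)$. By (3), it has the posterior law.

*Part (a).* Write $\sigma=\sigma_v(y)$ and $v\cdot(\theta'-\hat\theta)=G+S$. Here $G\sim\mathcal N(0,s_0^2)$, with $s_0\ge1$, collects $Z$ and the Gaussian steps. The sum $S=\sum_rX_r$ collects the other steps, which are independent and centered with $|X_r|\le\delta$. Hence

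$$
\sum_r\mathbb E|X_r|^3\le\delta(\sigma^2-1).\tag{13}
$$

Let $f$ solve Stein's equation. Put $W=(G+S)/\sigma$ and $H(x)=\mathbb Ef((G+x)/\sigma)$. Gaussian integration by parts gives

$$
|H''|\le\frac{2\sqrt{2/\pi}}{\sigma},\qquad\mathbb E[Gf(W)]=s_0^2\,\mathbb EH'(S).
$$

A Taylor expansion about $S-X_r$ gives

$$
\big|\mathbb E[X_rH(S)]-\operatorname{Var}(X_r)\,\mathbb EH'(S)\big|\le\tfrac32\|H''\|_\infty\,\mathbb E|X_r|^3 .
$$

Sum these relations, and use $\sigma\,\mathbb EH'(S)=\mathbb Ef'(W)$ together with (13). The result is

$$
|\mathbb E[Wf(W)-f'(W)]|\le3\sqrt{2/\pi}\;\delta(1-\sigma^{-2})\le3\eta .
$$

*Part (b).* We may assume $\eta\le1/2$. Condition on $Y_\perp=y_\perp$, and write $V(s)$ for $V(y_\perp+sv)$. Put $\psi=v\cdot\theta$. Then $v\cdot Y$ has density proportional to $e^{\psi s-V(s)}$. Let

$$
\sigma(s)^2=V''(s),\qquad W(s)=\frac{V'(s)-\psi}{\sigma(s)} .
$$

Since $V'''$ is the third posterior cumulant, (13) gives $|V'''|\le\delta(\sigma^2-1)$. Therefore

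$$
\frac{|\sigma'|}{\sigma^2}\le\frac\eta2,\qquad W'=\sigma\Big(1-\frac{W\sigma'}{\sigma^2}\Big).\tag{14}
$$

The function $V''$ is bounded above and is at least one, so we may integrate by parts with the test function $f(W)/\sigma$, for any Lipschitz $f$. This gives

$$
\mathbb E[f'(W)-Wf(W)]=\mathbb E\big[(Wf'(W)+f(W))\,\sigma'/\sigma^2\big].
$$

Taking $f(w)=w$ shows that $\mathbb EW^2\le1+\eta\,\mathbb E|W|$, so $\mathbb E|W|\le1.3$. Taking $f$ to solve Stein's equation bounds the total variation distance by $\frac\eta2(2.6+\sqrt{\pi/2})\le2\eta$. This holds conditionally on $Y_\perp$, and hence unconditionally.

*Part (c).* Again assume $\eta\le1/2$, and let $s=v\cdot y$. By (14), $W$ crosses each level in $(-2/\eta,2/\eta)$ only upward.

If $|W(s)|\le1/\eta$, it follows that $\operatorname{Piv}(\psi;y)=\mathbb P(W\ge W(s)\mid y_\perp)$. By the conditional form of (b), this is within $2\eta$ of $\Phi(-W(s))$.

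If $W(s)>1/\eta$, then $W>1/\eta$ on $[s,\infty)$. So both the pivot and $\Phi(-W(s))$ lie in $[0,\Phi(-1/\eta)+2\eta]\subset[0,3\eta]$. The case $W(s)<-1/\eta$ is symmetric.

By (a), $\Pi(v\cdot\theta'\le\psi\mid y)$ is within $3\eta$ of $\Phi(-W(s))$. This proves (c). The coverage bound follows because the pivot is exactly uniform. $\square$

**Proof of Proposition 1.** Put $h=\varepsilon/J$. The difference of the counts is a random walk whose upward and downward probabilities have ratio $e^{hx}$. By the gambler's ruin formula, it reaches $J$ before $-J$ with probability $(1+e^{-\varepsilon x})^{-1}$.

By Wald's identity, the expected number of steps is $J\tanh(\varepsilon x/2)/\tanh(hx/2)$. Each step adds $h^2aa^T/(4\cosh^2(hx/2))$ to the posterior covariance. The expected total is therefore $aa^T$ times

$$
\frac{\varepsilon h\tanh(\varepsilon x/2)}{2\sinh(hx)}\le\frac{\varepsilon\tanh(\varepsilon|x|/2)}{2|x|}\le\min\Big\{\frac{\varepsilon^2}4,\frac\varepsilon{2|x|}\Big\}.
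$$

The case $x=0$ follows by continuity. $\square$

### A.4. Proof of Theorem 3

*Derivative bounds.* Put $U=-\log p$ and $G=-\log\varphi$. Each has the form $x\mapsto-\log\gamma(K'-Mx)$, with $K'$ convex and $\|M\|^2\le\rho$.

Let $X$ be $\mathcal N(Mx,I)$ conditioned on $K'$. The Hessian of this function is $M^T(I-\operatorname{Cov}X)M$. The derivative of its Laplacian along a unit vector $v$ is

$$
-\operatorname{Cov}\big(Mv\cdot X,\ |M^T(X-\mathbb EX)|^2\big).
$$

By the Poincaré inequality, $\operatorname{Cov}X\preceq I$, and these two variables have variances at most $\rho$ and $4N\rho^2$. Thus

$$
0\preceq\nabla^2U,\ \nabla^2G\preceq\rho I,\qquad|\nabla\Delta G|\le2\sqrt{N\rho^3}.\tag{15}
$$

*Nearly Gaussian laws.* Suppose now that $X$ has density proportional to $e^{-|x|^2/2+R(x)}$, where $\|\nabla^2R\|\le\rho\le1/2$. Its Poincaré constant is at most $2$, and $\mathbb EX=\mathbb E\nabla R(X)$. The transport inequality gives

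$$
W_2^2(X-\mathbb EX,\gamma)\le\mathbb E|\nabla R(X)-\mathbb E\nabla R(X)|^2\le2N\rho^2.\tag{16}
$$

Let $F:\mathbb R^N\to\mathbb R^N$ satisfy $\|\nabla F-I\|\le2\rho$, and put $W=v\cdot(F(X)-\mathbb EF(X))$. Then $W-v\cdot(X-\nabla R(X))$ is a centered $3\rho$-Lipschitz function of $X$. Also

$$
\mathbb E[v\cdot(X-\nabla R(X))\,f(W)]=\mathbb E[\partial_vW\,f'(W)],\qquad|\partial_vW-1|\le2\rho.
$$

By Stein's equation, $W$ is within $C\rho$ of $\mathcal N(0,1)$ in total variation.

*Part (a).* The posterior has the form just considered, with $R(x)=y\cdot x+G(x)$. Taking $F$ to be the identity gives the first claim.

The law of $Y$ has the same form, with $R(x)=\theta\cdot x-U(x)$. The Jacobian $\nabla\bar\theta$ is the posterior covariance. It lies between $I$ and $(1-\rho)^{-1}I$, by the Cramér–Rao and Poincaré inequalities. Taking $F=\bar\theta$ gives the second claim.

*Part (b).* We have $\mathbb E_\theta Y=\theta-\nabla G(\theta)$ and $\bar\theta(y)=y+\mathbb E[\nabla G(\theta')\mid y]$. Hence

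$$
b=\mathbb E_\theta\nabla G(\theta')-\nabla G(\theta).
$$

Apply (16) to $Y$, and then to $\theta'$ given $Y$. The map $\bar\theta(y)-y$ is $2\rho$-Lipschitz, so its total variance is at most $8N\rho^2$. We obtain a coupling

$$
\theta'=\theta+b+\sqrt2\,Z+r,\qquad Z\sim\gamma,\qquad\mathbb E|r|^2\le CN\rho^2.
$$

Since $\nabla G$ is $\rho$-Lipschitz, the heat equation gives

$$
\Big|b-\int_0^1\mathbb E\,\nabla\Delta G(\theta+\sqrt{2t}\,Z)\,dt\Big|\le\rho|b|+C\rho^2\sqrt N.\tag{17}
$$

Together with (15) and $\rho\le1/2$, this proves (b).

*Part (c).* Here $G(x)=-\sum_j\log\Phi\big(x_j/\sqrt{1+\tau^2}\big)$. The function $(\log\Phi)'''$ is bounded and continuous, and its value at zero is $c_0$. At $\theta=0$, each coordinate of the integral in (17) is therefore $-(c_0+o(1))\rho^{3/2}$. By (b), the right side of (17) is $O(\rho^2\sqrt N)$. This proves (c). $\square$
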